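\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the improved Rellich inequalities\\
for the polyharmonic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbatis strengthened the Hardy--Rellich inequality for $(-\Delta)^m$ on a
convex domain in two ways, by a sharp series of iterated logarithms and by a
volume term. We derive both results from one inequality on an interval, proved
by continuing the function by its Taylor polynomial and completing a square.
The same square gives the optimality of every term of the series. The proofs
are self-contained and assume no smoothness of the boundary.

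\medskip
\noindent{\bf MSC:} 26D10 (35A23, 35J30)\\
{\bf Keywords:} Hardy--Rellich inequality, convex domain, iterated logarithms,
best constants
\end{abstract}

\section{Introduction}

On a convex domain $\Omega\subsetneq\R^N$, with $d(x)=\dist(x,\partial\Omega)$,
Hardy's inequality reads
\[
\int_\Omega|\nabla u|^2dx\ge\frac14\int_\Omega\frac{u^2}{d^2}\,dx,
\qquad u\in C_c^\infty(\Omega).
\]
Brezis and Marcus \cite{BM} found that for bounded $\Omega$ there is room on
the right for a logarithmic term, or for a multiple of $\int u^2$. The first
remainder was developed into an infinite series in \cite{BFT}, and for the
bilaplacian in \cite{BT}. The series is built from the increasing functions
\[
X_1(s)=\frac1{1-\log s},\qquad X_{i+1}=X_1\circ X_i,\qquad P_i=X_1\cdots X_i,
\qquad 0<s\le1 .
\]
We write $\zeta_r=P_1^2+\dots+P_r^2$ and $\zeta=\lim_r\zeta_r$, with $P_0=1$ and
$\zeta_0=0$. The coefficient of the second remainder was bounded below in terms
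of the volume $|\Omega|$ in \cite{HHL}; see also \cite{T}.

For an integer $m\ge1$ put
\[
A=\prod_{k=1}^m\Big(k-\frac12\Big)^2,\qquad
B=A\sum_{k=1}^m\frac1{(2k-1)^2},\qquad
M=\prod_{k=1}^m\frac{2k-1}{N+2k-2}.
\]
Owen \cite{O} proved that
$\int_\Omega(\Delta^{m/2}u)^2\ge A\int_\Omega u^2/d^{2m}$, where for odd $m$ the
integrand on the left means $|\nabla\Delta^{(m-1)/2}u|^2$. Our subject is the
following three theorems of Barbatis \cite{B}, in whose notation $A=A(m)$ and
$B=B(m)$.

\begin{theorem}\label{thm:log}
If $\Omega$ is convex and $\sup d<\infty$, then for some $D\ge\sup d$,
\[
\int_\Omega(\Delta^{m/2}u)^2dx\ge
\int_\Omega\big(A+B\zeta(d/D)\big)\frac{u^2}{d^{2m}}\,dx,
\qquad u\in C_c^\infty(\Omega).
\]
The ratio $D/\sup d$ can be taken to depend only on $m$ and $N$. For bounded
$\Omega$ one can also take $D=5\diam\Omega$.
\end{theorem}

\begin{theorem}\label{thm:vol}
If $\Omega$ is convex and bounded, and $a_N$ is the volume of the unit ball,
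then for all $u\in C_c^\infty(\Omega)$,
\[
\int_\Omega(\Delta^{m/2}u)^2dx\ge A\int_\Omega\frac{u^2}{d^{2m}}\,dx
+\frac{(4m-1)A}{M}\Big(\frac{a_N}{|\Omega|}\Big)^{2m/N}\int_\Omega u^2dx .
\]
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $\Omega$ be convex, $\sup d\le D<\infty$, $r\ge1$, $C>0$ and $\theta\in\R$.
Assume that for all $u\in C_c^\infty(\Omega)$,
\begin{equation}\label{hyp}
\int_\Omega(\Delta^{m/2}u)^2dx\ge
\int_\Omega\big(A+B\zeta_{r-1}+CP_{r-1}^2X_r^\theta\big)(d/D)\,
\frac{u^2}{d^{2m}}\,dx .
\end{equation}
Then $\theta\ge2$, and $\theta=2$ forces $C\le B$.
\end{theorem}

The values of $D$ and the constant in Theorem \ref{thm:vol} are by-products of
our proof. In \cite{B} the factor $(4m-1)A$ is replaced by the smaller number
$\sum_{i=1}^m2^{i-m}A(i)<2A$.

In \cite{B}, Theorem \ref{thm:log} rests on an induction on $m$ through a
two-parameter family of weighted inequalities, whose first step is a theorem of
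\cite{BT}. Theorem \ref{thm:vol} needs a second induction. Most of that paper is
devoted to Theorem \ref{thm:opt}: the functional is expanded into $(r+1)(r+2)/2$
integrals, whose divergent parts are shown to cancel through $r+1$ successive
limits. Later Gesztesy, Littlejohn, Michael and Pang \cite{GLMP} obtained the
logarithmic series for $f\in C_c^\infty(0,b)$, with the distance measured from
$0$, from identity (\ref{EF}) below and an induction on the number of
logarithms. Optimality in that setting, with power weights, is the subject of
\cite{GMP}. The same Emden--Fowler substitution is used for the bilaplacian with
a point singularity in \cite{CM,CM2}.

The argument of \cite{GLMP} is the closest to ours. It does not give Theorem
\ref{thm:log}, because one has to work on half of a chord of $\Omega$, and $u$
need not vanish at the midpoint. Our main observation is that this free endpoint
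is handled by continuing the function by its Taylor polynomial. The continuation
costs no energy, and its tail supplies the boundary term needed to complete a
square. Both improvements follow, with no induction on $m$ and no auxiliary
weights (Section \ref{sec:one}). Section \ref{sec:high} averages over directions
by the method of Davies \cite{D} and Owen, as \cite{B} does, and adds a
truncation for domains with arbitrarily long chords. In Section \ref{sec:opt} we
choose test functions on which the square is explicit, so that no cancellations
remain to be computed. We also prove the reduction of Theorem \ref{thm:opt} to
one dimension, which \cite{B} outlines in a remark.

\section{One-dimensional estimates}\label{sec:one}

All functions are real-valued. Let $\Lambda=t\,d/dt$, which is differentiation
with respect to $\log t$, and write $f=t^{m-1/2}v$. Since
$t^jf^{(j)}=\Lambda(\Lambda-1)\cdots(\Lambda-j+1)f$,
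\begin{equation}\label{der}
t^{j-m}f^{(j)}=t^{-1/2}\prod_{k=m-j+1}^m\Big(\Lambda+k-\frac12\Big)v,
\qquad 0\le j\le m.
\end{equation}
If $v$ belongs to $H^m(\R)$ as a function of $\log t$, the case $j=m$ and
Plancherel's theorem give
\begin{equation}\label{EF}
\int_0^\infty(f^{(m)})^2dt=\sum_{j=0}^mc_j\int_0^\infty(\Lambda^jv)^2\frac{dt}t,
\qquad
\sum_{j=0}^mc_j\xi^{2j}=\prod_{k=1}^m\Big(\xi^2+\big(k-\tfrac12\big)^2\Big).
\end{equation}
All the $c_j$ are positive, $c_0=A$ and $c_1=4B$. In the term $j=1$ we complete
the square: for any differentiable $g$,
\begin{equation}\label{sq}
4(\Lambda v)^2=(2\Lambda v+gv)^2+(2\Lambda g-g^2)v^2-2\Lambda(gv^2).
\end{equation}
Put $\kappa=\sqrt{A/B}$. Since $\sum_{k\ge1}(2k-1)^{-2}=\pi^2/8$, we have
$0.9<\kappa\le1$.

\begin{prop}\label{prop}
Let $f\in C^\infty[0,b]$ vanish near $0$, and let $g\in C^1(0,b]$ satisfy
$g(b)\le\kappa$. Then
\[
\int_0^b(f^{(m)})^2dt\ge
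\int_0^b\big(A+B(2\Lambda g-g^2)\big)\frac{f^2}{t^{2m}}\,dt .
\]
\end{prop}

\begin{proof}
Continue $f$ to $t>b$ by its Taylor polynomial of degree $m-1$ at $b$. For $t>b$
we then have $f^{(m)}=0$, and $v$ is a linear combination of
$t^{-1/2},\dots,t^{1/2-m}$. As $v$ is $C^{m-1}$ and piecewise smooth, (\ref{EF})
applies and gives
\[
\int_0^b(f^{(m)})^2dt\ge\int_0^\infty\big(Av^2+4B(\Lambda v)^2\big)\frac{dt}t .
\]
Since $Av^2+4B(\Lambda v)^2\ge-2B\kappa\Lambda(v^2)$, the integral over
$(b,\infty)$ is at least $2B\kappa v(b)^2$. By (\ref{sq}), the integral over
$(0,b)$ is at least
\[
\int_0^b\big(A+B(2\Lambda g-g^2)\big)v^2\frac{dt}t-2Bg(b)v(b)^2 .
\]
Add the two bounds.
\end{proof}

We make two choices of $g$. The first is $g=\kappa(t/b)^{2m}$, for which
\[
B(2\Lambda g-g^2)=Bg(4m-g)\ge(4m-1)B\kappa^2(t/b)^{2m}.
\]
It gives
\begin{equation}\label{onevol}
\int_0^b(f^{(m)})^2dt\ge A\int_0^b\frac{f^2}{t^{2m}}\,dt
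+\frac{(4m-1)A}{b^{2m}}\int_0^bf^2dt .
\end{equation}
The second uses $\eta_r=P_1+\dots+P_r$. This function and the identity in the
next lemma come from \cite{BFT}.

\begin{lemma}\label{lem:eta}
On $(0,1)$ we have $2\Lambda\eta_r-\eta_r^2=\zeta_r$ and
$\eta_r(s)\le2/\log(1/s)$.
\end{lemma}

\begin{proof}
From $\Lambda X_1=X_1^2$ and the chain rule,
\begin{equation}\label{rule}
\Lambda X_i=P_iX_i,\qquad \Lambda P_i=\eta_iP_i .
\end{equation}
Hence $2\Lambda\eta_r=2\sum_{1\le j\le i\le r}P_jP_i=\eta_r^2+\zeta_r$. The
bound holds for $\eta_0=0$. If it holds for $\eta_r$, put $\ell=\log(1/s)$ and
use $\log(1+\ell)\ge2\ell/(2+\ell)$ to get
\[
\eta_{r+1}(s)=X_1(s)\big(1+\eta_r(X_1(s))\big)
\le\frac1{1+\ell}\Big(1+\frac2{\log(1+\ell)}\Big)\le\frac2\ell .\qedhere
\]
\end{proof}

Since $2/\log10<0.9$, Proposition \ref{prop} applies to $g=\eta_r(t/D)$ whenever
$D\ge10b$. Letting $r\to\infty$, we obtain
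\begin{equation}\label{onelog}
\int_0^b(f^{(m)})^2dt\ge\int_0^bW(t/D)\frac{f^2}{t^{2m}}\,dt,
\qquad W=A+B\zeta,\quad D\ge10b .
\end{equation}
The function $W$ is increasing, and it is bounded on $(0,1/10]$ because
$\zeta_r\le\eta_r^2$.

\section{Higher dimensions}\label{sec:high}

Let $d\omega$ be the uniform probability measure on $S^{N-1}$. Its moments are
$\int(\omega\cdot\xi)^{2m}d\omega=M|\xi|^{2m}$, so by Plancherel's theorem
\begin{equation}\label{av1}
\int\!\!\int_\Omega(\partial_\omega^mu)^2dx\,d\omega
=M\int_\Omega(\Delta^{m/2}u)^2dx .
\end{equation}
Let $\tau_\omega(x)\in(0,\infty]$ be the distance from $x\in\Omega$ to
$\partial\Omega$ in the direction $\omega$, and let
$\rho_\omega=\min(\tau_\omega,\tau_{-\omega})\ge d$. If $n$ is the unit normal of
a supporting hyperplane at a boundary point nearest to $x$, then
$\rho_\omega(x)\le d(x)/|\omega\cdot n|$. Therefore
\begin{equation}\label{av2}
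\int\rho_\omega^{-2m}d\omega\ge Md^{-2m}.
\end{equation}
Both (\ref{av1}) and (\ref{av2}) are due to Owen \cite{O}.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Fix $T\ge\sup d$. On a line parallel to $\omega$, the set
$\{\rho_\omega\le T\}$ splits into at most two segments of length at most $T$.
Each starts on $\partial\Omega$, and along it $\rho_\omega$ is the distance from
the starting point. Apply (\ref{onelog}) to these segments with $10T$ in place
of $D$, integrate over the lines, and use $\rho_\omega\ge d$. This gives
\[
\int_\Omega(\partial_\omega^mu)^2dx\ge
\int_{\{\rho_\omega\le T\}}W(s)\frac{u^2}{\rho_\omega^{2m}}\,dx,
\qquad s=\frac{d(x)}{10T}.
\]
If $\Omega$ is bounded and $T=\frac12\diam\Omega$, the last integral is over all
of $\Omega$. Then (\ref{av1}) and (\ref{av2}) give the theorem with
$D=5\diam\Omega$.

In general we use
$\mathbf 1_{\{\rho_\omega\le T\}}\rho_\omega^{-2m}\ge\rho_\omega^{-2m}-T^{-2m}$
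before averaging, and find
\[
\int_\Omega(\Delta^{m/2}u)^2dx\ge
\int_\Omega W(s)\Big(1-\frac{(10s)^{2m}}M\Big)\frac{u^2}{d^{2m}}\,dx .
\]
As $s\to0$ the loss in the weight is $O(s^{2m})$, whereas
\[
W(s)-W(s/e)\ge B\big(X_1^2(s)-X_1^2(s/e)\big)\sim2B|\log s|^{-3}.
\]
So there is $s_0=s_0(m,N)\in(0,1/10]$ such that the weight is at least $W(s/e)$
for $s\le s_0$. Take $T=\sup d/(10s_0)$ and $D=10eT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Let $b_\omega=(\tau_\omega+\tau_{-\omega})/2$. Inequality (\ref{onevol}), used on
both halves of every chord parallel to $\omega$, gives
\[
\int_\Omega(\partial_\omega^mu)^2dx\ge
A\int_\Omega\big(\rho_\omega^{-2m}+(4m-1)b_\omega^{-2m}\big)u^2dx .
\]
As in \cite{HHL,T}, convexity of $t^N$ and polar coordinates show that
$\int b_\omega^Nd\omega\le\int\tau_\omega^Nd\omega=|\Omega|/a_N$. By Jensen's
inequality, $\int b_\omega^{-2m}d\omega\ge(a_N/|\Omega|)^{2m/N}$. Now average
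over $\omega$ and use (\ref{av1}) and (\ref{av2}).
\end{proof}

\section{Optimality of the constants}\label{sec:opt}

For $g=\eta_r$, the square in (\ref{sq}) vanishes on $v=P_r^{-1/2}$, the ground
state of the first order theory \cite{BFT,FT}. We cut this function off in the
variable $y=-\log X_r(t)$, which maps $(0,1)$ onto $(0,\infty)$ and satisfies
$dy=-P_r\,dt/t$. Fix $\psi\in C_c^\infty(0,\infty)$ and for $L>0$ set
\begin{equation}\label{test}
v=P_r^{-1/2}\,\psi(y-L),\qquad f=t^{m-1/2}v .
\end{equation}
Then $f\in C_c^\infty(0,t_L)$, where $t_L\to0$ as $L\to\infty$. All $O(\cdot)$
bounds below are uniform in $L$.

By (\ref{rule}), each application of $\Lambda$ produces a factor $X_1$. More
precisely, $\Lambda^jv$ is $X_1^jP_r^{-1/2}$ times a fixed polynomial in the
bounded functions $X_i$ and $\psi^{(k)}(y-L)$. With (\ref{der}) this gives
\begin{equation}\label{size}
(\Lambda^jv)^2=O\Big(\frac{X_1^{2j}}{P_r}\Big),\qquad
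\big(t^{j-m}f^{(j)}\big)^2=O\Big(\frac1{tP_r}\Big),\qquad 0\le j\le m .
\end{equation}
Every error term will be controlled by the fact that
\begin{equation}\label{neg}
\int_0^{t_L}\frac{X_1^3}{tP_r}\,dt\to0\qquad(L\to\infty).
\end{equation}
To see this, substitute $s=X_1(t)$ and use $X_i\ge X_1$. The integral over
$(0,1)$ becomes $\int_0^1ds/P_{r-1}(s)\le\int_0^1(1-\log s)^{r-1}ds<\infty$.

\begin{lemma}\label{lem:lim}
Let $V=A+B\zeta_{r-1}+CP_r^2$. For the functions (\ref{test}),
\[
\lim_{L\to\infty}\int_0^1\Big((f^{(m)})^2-V\frac{f^2}{t^{2m}}\Big)dt
=4B\int(\psi')^2dy-(C-B)\int\psi^2dy .
\]
\end{lemma}

\begin{proof}
By (\ref{size}) and (\ref{neg}), the terms $j\ge2$ of (\ref{EF}) tend to $0$. So
by (\ref{sq}) with $g=\eta_r$ and Lemma \ref{lem:eta}, the integral equals
\[
\int_0^1\Big(B(2\Lambda v+\eta_rv)^2-(C-B)P_r^2v^2\Big)\frac{dt}t+o(1).
\]
Here $(2\Lambda v+\eta_rv)^2=4P_r\,\psi'(y-L)^2$ and
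$P_r^2v^2=P_r\,\psi(y-L)^2$. Change variables from $t$ to $y$.
\end{proof}

If $C>B$, the limit is negative once $\psi\ne0$ is sufficiently dilated. This is
the whole one-dimensional computation. The next lemma carries test functions
from an interval to an arbitrary convex domain. It uses the standard flattening
of a Lipschitz boundary by mollification at a variable scale; compare
\cite{Da,L}.

\begin{lemma}\label{lem:tr}
Let $\Omega\subsetneq\R^N$ be a convex domain. There are $t_0,\gamma,K>0$ with
the following property. For every $f\in C_c^\infty(0,\delta)$ with
$\delta\le t_0$ there is $u\in C_c^\infty(\Omega)$, supported in
$\{d\le K\delta\}$, such that
\begin{align}
\int_\Omega(\Delta^{m/2}u)^2dx&\le\int_0^\delta(f^{(m)})^2dt
+K\sum_{j=0}^m\int_0^\delta t\,\big(t^{j-m}f^{(j)}\big)^2dt,\label{tr1}\\
\int_\Omega G(d)\frac{u^2}{d^{2m}}\,dx&\ge
\int_0^\delta(1-Kt)\,G(\gamma t)\frac{f^2}{t^{2m}}\,dt\label{tr2}
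\end{align}
for every nondecreasing function $G\ge0$.
\end{lemma}

\begin{proof}
For $N=1$ place $f$ at an endpoint. Let $N\ge2$. After a rigid motion,
$0\in\partial\Omega$ and $\Omega$ coincides near $0$ with
$\{(z,x_N):x_N>h(z)\}$, where $h$ is convex and Lipschitz on $\R^{N-1}$. We work
so close to $0$ that $d$ is the distance to the graph of $h$. Take an even
$\chi\in C_c^\infty(\R^{N-1})$ with $\chi\ge0$ and $\int\chi=1$, and put
\[
F(z,t)=t+\int h(z-t\xi)\chi(\xi)\,d\xi .
\]
This function is convex and Lipschitz, and smooth for $t>0$. Since $F-t$ is even
in $t$, we have $F_t\ge1$ for $t>0$. Thus $x=(z,F(z,t))$ defines coordinates
$(z,t)$, $t>0$, above the graph, in which
\[
dx=F_t\,dz\,dt,\qquad \nabla_x=(\nabla_z,0)+\nu\,\partial_t,\qquad
\nu=(-\nabla_zF,1)/F_t .
\]
Set $u=\phi(z)f(t)$, where $\phi\ne0$ is a fixed smooth function supported in a
small ball $U$ about $0$.

\emph{The distance.} By convexity,
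$h(z')=F(z',0)\ge F+\nabla_zF\cdot(z'-z)-tF_t$, where $F$ and its derivatives on
the right are taken at $(z,t)$. So the region above the graph lies in the
half-space $\{x':\nu\cdot(x'-x)>-t\}$. Also $x_N-h(z)\ge t$, and $h$ is
Lipschitz. Hence, for some $\gamma>0$,
\begin{equation}\label{dist}
\gamma t\le d\le t/|\nu| .
\end{equation}
As $1/|\nu|\le F_t$ is bounded, this gives the claim about the support.

\emph{The derivatives.} Each of the functions
\begin{equation}\label{small}
t^{|\beta|}\partial^\beta\phi\quad(|\beta|\ge1),\qquad\qquad
t^{|\beta|-1}\partial_{z,t}^\beta F\quad(|\beta|\ge2)
\end{equation}
is bounded, and its norm in $L^1(U,dz)$ is $O(t)$. This is clear for $\phi$. For
$F$, put two derivatives on $h$ and the others on the mollifier. The result is a
finite sum of terms
\[
t\,(\partial_i\partial_jh)*k_t=(\partial_ih)*(\partial_jk)_t,
\qquad k\in C_c^\infty,\quad k_t=t^{1-N}k(\cdot/t).
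\]
The right side is bounded because $h$ is Lipschitz. The left side is $O(t)$ in
$L^1(U)$ because the second derivatives of a convex function are locally finite
measures.

Let $\mathcal A$ be the algebra of polynomials in $\phi$, $\nabla F$, $1/F_t$
and the functions (\ref{small}), and let $\mathcal J$ be the ideal generated by
the functions (\ref{small}). Elements of $\mathcal J$ are again bounded and
$O(t)$ in $L^1(U)$. The operators $t\partial_t$ and $t\partial_{z_i}$ map the
generators of $\mathcal A$, and hence all of $\mathcal A$, into $\mathcal J$.
Repeated use of the formula for $\nabla_x$ therefore gives, for $|\alpha|=m$,
\[
\partial_x^\alpha u=\phi\,\nu^\alpha f^{(m)}
+\sum_{j<m}e_{\alpha j}\,t^{j-m}f^{(j)},
\]
with $e_{\alpha j}\in\mathcal J$ independent of $f$. Forming $\Delta^{m/2}u$,
squaring and integrating, we get
\[
\int_U(\Delta^{m/2}u)^2F_t\,dz
=S(t)(f^{(m)})^2+O(t)\sum_{j=0}^m\big(t^{j-m}f^{(j)}\big)^2,
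\]
where $S(t)=\int_U\phi^2|\nu|^{2m}F_t\,dz$. By (\ref{dist}), the same factor
appears in
\[
\int_UG(d)\frac{u^2}{d^{2m}}F_t\,dz\ge S(t)\,G(\gamma t)\frac{f^2}{t^{2m}} .
\]
The integrand of $S$ lies in $\mathcal A$, so $tS'(t)=O(t)$. Moreover $S$ is
bounded away from $0$. After multiplying $\phi$ by a constant we thus have
$S(t)=1+O(t)$. Integration in $t$ gives (\ref{tr1}) and (\ref{tr2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For large $L$, let $u$ be the function that Lemma \ref{lem:tr} associates with
(\ref{test}) and $\delta=t_L$. Suppose first that these functions satisfy
(\ref{hyp}) with $\theta=2$, that is, with the weight $V(d/D)$. By (\ref{rule})
we have $\Lambda V=O(X_1^3)$, and hence
\[
(1-Kt)\,V(\gamma t/D)=V(t)+O\big(X_1^3(t)\big)\qquad(t\to0).
\]
Insert (\ref{tr1}) and (\ref{tr2}), with $G=V(\cdot/D)$, into (\ref{hyp}). By
(\ref{size}) and $t=O(X_1^3)$, all the errors are bounded by a multiple of the
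integral in (\ref{neg}). Lemma \ref{lem:lim} now gives
\[
(C-B)\int\psi^2dy\le4B\int(\psi')^2dy .
\]
Replacing $\psi\ne0$ by $\psi(\varepsilon\,\cdot)$ and letting
$\varepsilon\to0$, we conclude that $C\le B$.

If (\ref{hyp}) held with $\theta<2$, then $CX_r^{\theta-2}(d/D)\ge B+1$ on
$\supp u$ for large $L$. For every $\psi$, our functions would then satisfy
(\ref{hyp}) with exponent $2$ and constant $B+1$, which we have just excluded.
\end{proof}

\end{document}
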